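\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FORMULA}{\mathsf{FORMULA}}
\newcommand{\GIP}{\mathsf{GIP}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\XM}{\mathsf{XMAJ}}
\newcommand{\LTF}{\mathsf{LTF}}
\newcommand{\SYM}{\mathsf{SYM}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\title{Optimal Average-Case Lower Bounds and Improved Algorithms\\ for Formulas of Low-Communication Leaf Gates}
\author{Claude}
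\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function is in $\FORMULA[s]\circ\cG$ if it has a de Morgan formula with $s$ leaves, each holding a function from $\cG$. Kabanets, Koroth, Lu, Myrisiotis, and Oliveira (CCC 2020) gave lower bounds and algorithms for this class when $\cG$ has low communication complexity. We make their main lower bound optimal for every fixed number of parties, and we improve their generators and satisfiability algorithms polynomially. Let $R$ be the $k$-party number-on-forehead complexity of $\cG$ at error $1/3$. We prove the following.
\begin{itemize}
\item Computing $\GIP^k_n$ on a $1/2+\eps$ fraction of the inputs requires
\[
s=\Omega\!\left(\frac{n^2}{k^2\cdot 16^k\cdot R^2\cdot\log(1/\eps)}\right)
\]
whenever $\log(1/\eps)\le cn/(k4^kR)$, for an absolute constant $c>0$. For fixed $k$ this is tight in $n$, $R$ and $\eps$ simultaneously. The earlier bound had $\log^2(1/\eps)$ in the denominator and measured $R$ at error $\eps/(2n^2)$.
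\item Size-$s$ formulas of halfspaces are $\eps$-fooled with seed length $\widetilde O(\sqrt{s\log(1/\eps)}+\log(1/\eps))$. The earlier seed length was at least $n^{1/2}s^{1/4}\log(1/\eps)$.
\item For these formulas, \#SAT has a deterministic $2^{n-t}\poly(n)$-time algorithm with $t=\widetilde\Omega(\min\{n^2/s,n\})$. The earlier algorithm was randomized and had $t\le n^{1/2}/s^{1/4}$.
\item Size-$s$ formulas over the \emph{full} binary basis have probabilistic degree $O(s^{1-\delta})$ for an absolute $\delta>0$. This gives a super-linear lower bound, for a function in $\mathsf{E}^{\mathsf{NP}}$, against such formulas with low-communication leaves.
\end{itemize}
We do not obtain a super-quadratic lower bound for the de Morgan basis.
\end{abstract}

\tableofcontents

\section{Introduction}

A de Morgan formula is a binary tree of AND and OR gates with literals at its leaves. The best explicit lower bounds on its size are nearly cubic and rest on shrinkage under random restrictions \cite{Has98,Tal17}. If each leaf may hold any function from a class $\cG$, we get the model $\FORMULA\circ\cG$. It includes formulas of parities, intersections of halfspaces, and bipartite formulas, whose leaves are arbitrary functions of either half of the input. Shrinkage fails in this model, and the known results come from polynomial approximation.
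\begin{itemize}
\item[--] Tal \cite{Tal17} proved that Inner Product needs bipartite formulas of size $\widetilde\Omega(n^2)$. He used Reichardt's theorem that size-$s$ formulas have approximate degree $O(\sqrt s)$ \cite{Rei11}.
\item[--] Kabanets, Koroth, Lu, Myrisiotis, and Oliveira \cite{KKL20} extended this to leaves with cheap randomized multiparty protocols. They also obtained pseudorandom generators (PRGs), \#SAT algorithms and learning algorithms.
\item[--] Hatami, Hoza, Tal, and Tell \cite{HHTT21} built a low-error PRG for arbitrary functions of $m$ halfspaces, with seed length $\widetilde O(\sqrt{n(m+\log(1/\eps))})$.
\item[--] Wang \cite{Wan26} recently showed that, at constant error, the approximating polynomial can have coefficients of total magnitude $2^{O(\sqrt s)}$. This removes the logarithmic loss in Tal's bound.
\end{itemize}
These works leave a polynomial gap in the lower bound when the advantage $\eps$ is small, and the algorithms of \cite{KKL20} suffer related losses. We close the gap and reduce the losses.

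\subsection{Results}

We write $R^{(k)}_\delta(\cG)$ for the largest $k$-party number-on-forehead (NOF) communication complexity of a function in $\cG$, with public coins and error $\delta$. For $0<\eps\le1/2$ we put
\[
L=\log(1/\eps)\qquad\text{and}\qquad\Delta=\Delta(s,\eps)=\sqrt{sL}+L .
\]
The letter $c$ denotes a sufficiently small positive absolute constant.

\subsubsection{Lower bounds}

We use three hard functions. In the first two, the input consists of blocks $x_1,\dots,x_k$ of $m=n/k$ bits each.

\paragraph{$\GIP^k_n$.} The Generalized Inner Product is $\sum_{j=1}^m\prod_{i=1}^k x_{i,j}\bmod 2$.

\paragraph{$\FM^k_n$.} The field multiplication function is $\Tr(x_1x_2\cdots x_k)$. Here the blocks are read as elements of $\F_{2^m}$, and $\Tr$ is the trace to $\F_2$.

\paragraph{$\XM^d_n$.} This is the XOR of majorities on $\lfloor n/\ell\rfloor$ disjoint blocks of $\ell=64d^2+1$ bits.

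\medskip
The main lower bound of \cite{KKL20} says that a function in $\FORMULA[s]\circ\cG$ that is $(1/2+\eps)$-close to $\GIP^k_n$ must have
\begin{equation}\label{eq:old}
s=\Omega\!\left(\frac{n^2}{k^2\,16^k\,\big(R^{(k)}_{\eps/(2n^2)}(\cG)+\log n\big)^2\,L^2}\right).
\end{equation}
Here ``$(1/2+\eps)$-close'' means agreement on at least that fraction of the inputs.

\begin{theorem}[Lower bounds]\label{thm:lb}
Let $k\ge2$, let $R\ge\max\{1,R^{(k)}_{1/3}(\cG)\}$, and let $0<\eps\le1/2$.
\begin{enumerate}
\item If $L\le cn/(k4^kR)$ and $\GIP^k_n$ is $(1/2+\eps)$-close to a function in $\FORMULA[s]\circ\cG$, then
\[
s=\Omega\!\left(\frac{n^2}{k^2\,16^k\,R^2\,L}\right).
\]
\item Conversely, let $R\ge2$ be an integer, let $L\le n/(kR)$, and let $\cG$ consist of all functions with deterministic $k$-party protocols of cost $R$. Then $\GIP^k_n$ is $(1/2+\eps)$-close to a function in $\FORMULA[s]\circ\cG$ with $s=O(n^2/(k^2R^2L))$.
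\item If $L\le cn/(k2^kR)$, then the lower bound for $\FM^k_n$ is $s=\Omega(n^2/(k^2\,4^k\,R^2\,L))$.
\item Suppose instead that the leaves have $\F_2$-probabilistic polynomials of degree $d\ge1$ and error $1/6$. If $L\le cn/d^2$, then the lower bound for $\XM^d_n$ is $s=\Omega(n^2/(d^4L))$.
\end{enumerate}
\end{theorem}

Items 1 and 2 determine the size up to a constant factor for every fixed $k$. The restriction on $L$ in Item 1 gives up nothing, since (\ref{eq:old}) is trivial outside that range.

For constant $\eps$ and $R$, Item 1 follows directly from Wang's theorem, and we claim no novelty in that case. However, inserting his theorem into the proof of (\ref{eq:old}) removes only the additive $\log n$. It leaves both the factor $L^2$ and the need for low-error protocols. For example, take $k=2$ and $\eps=2^{-\sqrt n}$. That argument then gives $\Omega(n)$ for bipartite formulas and nothing for halfspace leaves. Theorem~\ref{thm:lb} gives the exact order $n^{3/2}$ in the first case and $\Omega(n^{3/2}/\log^2n)$ in the second.

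For leaves that are degree-$d$ polynomials over $\F_2$, the bound (\ref{eq:old}) loses a factor $16^d$. Item 4 loses only $d^4$. That part of the gain is due to the correlation bound of Chattopadhyay, Hatami, Lee, Lovett, Tal, and Viola \cite{CHL26}.

\subsubsection{Pseudorandom generators}

Let $\XOR$, $\LTF$ and $\SYM$ denote parities, halfspaces with arbitrary weights, and symmetric functions.

\begin{theorem}[Pseudorandom generators]\label{thm:prg}
There are explicit PRGs that $\eps$-fool $\FORMULA[s]\circ\cG$ with the following seed lengths.
\begin{enumerate}
\item $O(\Delta+\log n)$, for $\cG=\XOR$.
\item $n/2+O(R\Delta)$, if $R\ge\max\{1,R^{(2)}_{1/3}(\cG)\}$.
\item $n-\Omega(n/(k2^k))$, if $R\ge\max\{1,R^{(k)}_{1/3}(\cG)\}$ and $R\Delta\le cn/(k2^k)$.
\item $O\big(\Delta\log n\cdot\log^2(\Delta\log n)\big)$, for $\cG=\LTF\cup\SYM$.
\end{enumerate}
Item 4 also holds for arbitrary functions of $m$ gates from $\LTF\cup\SYM$, with $m+L$ in place of $\Delta$.
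\end{theorem}

In Items 1 and 2, the generators of \cite{KKL20} have $\sqrt s\cdot L\log s$ or more where we have $\Delta$. In Item 3 their generator saves fewer than $n/\sqrt s$ bits, while ours saves $\Omega(n)$ bits for fixed $k$.

For halfspaces their seed length is $O(n^{1/2}s^{1/4}\log n\log(n/\eps))$. Item 4 removes the polynomial dependence on $n$ from this bound and from the bound of \cite{HHTT21}. In particular, intersections of $n$ halfspaces are fooled to error $1/n$ with seed length $\widetilde O(n^{1/2})$, down from $\widetilde O(n^{3/4})$. The generators of \cite{GOWZ10,OST19} are trivial in this regime.

\subsubsection{Satisfiability algorithms}

A \emph{rank-$2^R$ description} of a $\pm1$-valued function $g(x,y)$, where $x,y\in\bool^{n/2}$, consists of integer matrices $A,B$ of inner dimension at most $2^R$ and a positive integer $q$. All these numbers have $\poly(n)$ bits, and $|(AB)_{x,y}/q-g(x,y)|\le1/3$ for all $x,y$.

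The rectangles of a deterministic protocol of cost $R$ give such a description. A randomized protocol of cost $R$ gives one of rank $2^{O(R+\log n)}$ with high probability, by sampling $O(n)$ coin sequences \cite{New91}.

\begin{theorem}[Satisfiability algorithms]\label{thm:sat}
Let $s\ge2$ and $R\ge\log(s+1)$. Let $t\ge2$ be an even integer with $R(\sqrt{st}+t)\log^2s\le cn$. Given a size-$s$ formula and rank-$2^R$ descriptions of its leaves, the satisfying assignments can be counted deterministically in time $2^{n-t}\poly(n)$. For halfspaces with $\poly(n)$-bit integer weights, descriptions with $R=O(\log n)$ can be computed deterministically within this time.
\end{theorem}

Ignore logarithmic factors and put $\tau=n/(R\sqrt s)$. The savings $t$ in \cite{KKL20} are $\tau$ for deterministic protocols and $\sqrt\tau$ for randomized ones. Ours are $\min\{\tau^2,n/R\}$ in both cases.

\subsubsection{Formulas over the full binary basis}

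A $B_2$-formula may use every binary gate, including XOR. Inner Product then has linear size, so the method above cannot give super-linear bounds. To our knowledge, none was known for bipartite $B_2$-formulas, even for functions in $\mathsf{E}^{\mathsf{NP}}$.

\begin{theorem}[Full basis]\label{thm:b2}
There is an absolute constant $\delta>0$ for which the following hold.
\begin{enumerate}
\item Every $B_2$-formula of size $s$ has an $\F_2$-probabilistic polynomial of error $1/3$ and degree $O(s^{1-\delta})$.
\item There is a function $h\in\mathsf{E}^{\mathsf{NP}}$ with this property for infinitely many $n$. Every $B_2$-formula that computes $h$ on $n$ bits, and whose leaves have two-party randomized complexity at most $R$ with $R\ge1$, has size
\[
\Omega\Big(\big(n/(R\log^2n)\big)^{1+\delta}\Big).
\]
\end{enumerate}
\end{theorem}

\subsection{Techniques}

The \emph{weight} of a polynomial is the sum of the absolute values of its coefficients. Theorems~\ref{thm:lb}--\ref{thm:sat} rest on one statement.

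\medskip
\noindent\textbf{(A)} Every size-$s$ de Morgan formula is $\eps$-approximated by a polynomial of degree $O(\Delta)$ and weight $2^{O(\Delta)}$. This remains true if each input is perturbed by up to $1/3$.
\medskip

Ordinary error reduction multiplies the degree by $L$. Instead, we cut the formula into $O(L)$ pieces of size $s/L$ and approximate each piece to constant error by Wang's theorem. We combine the pieces using Sherstov's noise-robust polynomials \cite{She13}, at degree $O(L)$. The total degree is $O(L\sqrt{s/L})$. Robustness also lets us feed in the expected outputs of constant-error protocols.

The ingredients of (A) are known. The decomposition goes back to \cite{IMZ12,Tal14}, the $\sqrt{sL}$ behaviour is familiar for OR \cite{BCWZ99}, and robust polynomials were applied to functions of halfspaces in \cite{HHTT21}.

For halfspace leaves we avoid communication complexity altogether. A halfspace is close to a polynomial-weight combination of functions $e^{2\pi i\langle\alpha,x\rangle}$. Such functions are closed under products, and they are fooled by the generator of Gopalan, Kane, and Meka \cite{GKM18}.

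Theorem~\ref{thm:b2} needs a different idea.

\medskip
\noindent\textbf{(B)} An \emph{arbitrary} function of $m$ four-valued inputs has a probabilistic polynomial of degree $7m/8$ and error $2^{-\Omega(m)}$.
\medskip

This is interpolation on a Hamming ball with a random centre. It is in the spirit of Smolensky \cite{Smo87} and of the non-rigidity results of Alman and Williams \cite{AW17}. Our observation is that the saving compounds. The error is so small that (B) can be applied at $\log s/\log\log s$ scales of a formula with no error reduction in between. The accumulated saving exceeds the cost of one error reduction, and recursion then makes it polynomial.

\subsection{Concluding remarks}

The main question of \cite{KKL20}, a lower bound of $n^{2.01}$ against $\FORMULA\circ\XOR$, remains open. By Tal's trade-off between average-case and worst-case size \cite{Tal17}, beating $n^2/L$ by a polynomial factor for any explicit function would give a super-quadratic bound. We also leave open their question of fooling $n$ halfspaces' intersection to error $1/n$ with seed length $n^{o(1)}$. Finally, is there a super-linear lower bound as in Theorem~\ref{thm:b2} for a function in $\mathsf{NP}$?

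\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and tools. Sections~\ref{sec:lb}, \ref{sec:prg}, \ref{sec:sat} and~\ref{sec:b2} prove Theorems~\ref{thm:lb}, \ref{thm:prg}, \ref{thm:sat} and~\ref{thm:b2}, respectively. Two auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base two, and expectations are uniform unless specified. Outside Section~\ref{sec:b2}, Boolean functions take values in $\{-1,1\}$, with the bit $b$ encoded as $(-1)^b$. We write $[\mathcal E]\in\bool$ for the indicator of $\mathcal E$. The notations $\widetilde O$ and $\widetilde\Omega$ hide factors polylogarithmic in $n$ and in their argument. In $k$-party statements, $k$ divides $n$.

\subsection{De Morgan formulas and extensions}

The size of a formula is its number of leaves. A \emph{context} is a formula with one distinguished leaf, the \emph{hole}, which does not count towards its size. On each input, the value of a context is a map from the bit at the hole to the output bit. A \emph{piece} is a formula or a context.

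The next lemma is a variant of the decomposition in \cite{IMZ12,Tal14}. It holds over both the de Morgan basis and $B_2$.

\begin{lemma}\label{lem:dec}
Let $P$ be a piece of size $u$, and let $1\le w\le u$.
\begin{enumerate}
\item $P$ splits into at most $10u/w$ pieces of sizes between $1$ and $w$, and these sizes sum to $u$. The values of the pieces determine the value of $P$.
\item If $P$ is a formula, then $P=T(F_1,\dots,F_m)$ with $m\le20u/w$. Each $F_j$ is a constant or a formula of size at most $w$ over the same basis, and $T$ has a $B_2$-formula of size at most $30u/w$.
\end{enumerate}
\end{lemma}

\subsection{Approximating polynomials}

\begin{theorem}[\cite{Wan26}]\label{thm:wang}
Every de Morgan formula of size $s$ is approximated pointwise on $\{-1,1\}^s$, to error $1/6$, by a multilinear polynomial of degree $O(\sqrt s)$ and weight $2^{O(\sqrt s)}$.
\end{theorem}

Wang states this with error $1/3$. The constant and the encoding of bits do not matter. An affine change of variables, or composition with a fixed univariate polynomial, preserves both bounds.

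Let $I=[-4/3,-2/3]\cup[2/3,4/3]$. The following is Sherstov's construction \cite{She13}, with the weight recorded.

\begin{lemma}\label{lem:rob}
Let $p$ be a multilinear polynomial in $m$ variables, of degree at most $d$ and weight at most $W$, where $W\ge1$. Let $0<\eta\le1/2$ and $D=d+\log(W/\eta)$. There is a polynomial $Q$ of degree $O(D)$ and weight $2^{O(D)}$ such that $|Q(y)-p(\sgn y)|\le\eta$ for all $y\in I^m$.
\end{lemma}

An \emph{$\F_2$-probabilistic polynomial} for $f$ with error $\eta$ is a random polynomial over $\F_2$ that, on each input, equals $f$ with probability at least $1-\eta$. Taking a majority of independent copies reduces error $1/3$ to $\eta$ and multiplies the degree by $O(\log(1/\eta))$.

\begin{definition}
A \emph{test family} $\cA$ is a set of functions from $\bool^n$ to the complex unit disk that contains the constant $1$ and is closed under products. Let $\|h\|_\cA$ be the infimum of $\sum_j|\lambda_j|$ over finite representations $h=\sum_j\lambda_ja_j$ with $a_j\in\cA$. A Boolean function $g$ has \emph{$\cA$-cost} at most $R$ if some real-valued $h$ satisfies $\|h-g\|_\infty\le1/3$ and $\|h\|_\cA\le2^R$.
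\end{definition}

Closure under products gives $\|hh'\|_\cA\le\|h\|_\cA\|h'\|_\cA$.

\subsection{Communication complexity}

In the NOF model, player $i$ sees every block except $x_i$. Let $\cA_k$ be the test family of products $\prod_{i=1}^k\phi_i$, where $\phi_i$ takes values in $[-1,1]$ and does not depend on $x_i$.

\begin{lemma}\label{lem:cost}
If $R\ge\max\{1,R^{(k)}_{1/3}(g)\}$, then $g$ has $\cA_k$-cost $O(R)$. For $k=2$, the same holds for the test family of indicators of rectangles.
\end{lemma}

\begin{proof}
Repeat the protocol a constant number of times to reach error $1/6$, and let $h$ be its expected output. Then $\|h-g\|_\infty\le1/3$. Once the coins are fixed, the output is a signed sum of the indicators of $2^{O(R)}$ transcripts. Each indicator lies in $\cA_k$, and for $k=2$ it is the indicator of a rectangle. Averaging over the coins does not increase the norm.
\end{proof}

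We use the standard Cauchy--Schwarz bound for multilinear forms.

\begin{lemma}[\cite{BNS92,CT93}]\label{lem:cube}
Let $\Lambda\colon X_1\times\dots\times X_k\to\F_2$ be $k$-linear, where the $X_i$ are finite vector spaces over $\F_2$. For every $a=\prod_i\phi_i$ as above,
\[
\big|\E[(-1)^{\Lambda}a]\big|^{2^k}\le\E[(-1)^\Lambda].
\]
\end{lemma}

\subsection{Pseudorandomness}

A map $G\colon\bool^r\to\bool^n$ \emph{$\eps$-fools} $f$ if $|\E_zf(G(z))-\E_xf(x)|\le\eps$. Its seed length is $r$, and it is \emph{explicit} if it is computable in time $\poly(n)$.

\begin{theorem}\label{thm:base}
There are explicit generators that $\eta$-fool the following test families.
\begin{enumerate}
\item Parities, with seed length $O(\log(n/\eta))$ \cite{AGHP92}.
\item Indicators of two-party rectangles, with seed length $n/2+O(\log(1/\eta))$ \cite{INW94}.
\item \emph{Fourier shapes}, that is, products $\prod_{j=1}^nf_j(x_j)$ with $f_j$ complex and $|f_j|\le1$, with seed length $O(\log(n/\eta)(\log\log(n/\eta))^2)$ \cite{GKM18}.
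\end{enumerate}
\end{theorem}

\section{Lower bounds}\label{sec:lb}

Items 1, 3 and 4 of Theorem~\ref{thm:lb} are instances of the following result.

\begin{theorem}\label{thm:gen}
Let $\cA$ be a test family, and let every function in $\cG$ have $\cA$-cost at most $R$, where $R\ge1$. Suppose that $|\E[fa]|\le2^{-K}$ for all $a\in\cA$, and that $L\le cK/R$. If $f$ is $(1/2+\eps)$-close to a function in $\FORMULA[s]\circ\cG$, then $s=\Omega(K^2/(R^2L))$.
\end{theorem}

We first prove statement (A).

\begin{lemma}\label{lem:main}
For every de Morgan formula $F$ of size $s$ and every $0<\eps\le1/2$, there is a polynomial $Q$ of degree $O(\Delta)$ and weight $2^{O(\Delta)}$ such that $|Q(y)-F(\sgn y)|\le\eps$ for all $y\in I^s$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dec} with $w=\max\{1,s/L\}$. This gives $F=T(F_1,\dots,F_m)$ with $m\le20L$.

For each $j$, apply Theorem~\ref{thm:wang} to $F_j$ and then Lemma~\ref{lem:rob} with $\eta=1/6$. We get a polynomial $Q_j$ of degree $O(\sqrt w)$ and weight $2^{O(\sqrt w)}$ such that
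\[
|Q_j(y)-F_j(\sgn y)|\le1/3\qquad\text{for all }y\in I^s.
\]
In particular, $Q_j(y)$ lies in $I$ and has sign $F_j(\sgn y)$.

The Fourier expansion of $T$ has degree at most $m$ and weight at most $2^m$. Lemma~\ref{lem:rob} with $\eta=\eps$ turns it into a polynomial $Q_0$ of degree $O(L)$ and weight $2^{O(L)}$. Then $Q=Q_0(Q_1,\dots,Q_m)$ has error at most $\eps$. Its degree is $O(L\sqrt w)$, and its weight is at most $2^{O(L)}(2^{O(\sqrt w)})^{O(L)}$. Finally, $L\sqrt w\le\Delta$.
\end{proof}

\begin{corollary}\label{cor:norm}
Let every function in $\cG$ have $\cA$-cost at most $R$, where $R\ge1$. For each $C\in\FORMULA[s]\circ\cG$ there is a real-valued $H$ with $\|H-C\|_\infty\le\eps$ and $\|H\|_\cA\le2^{O(R\Delta)}$.
\end{corollary}

\begin{proof}
Write $C=F(g_1,\dots,g_s)$, and let $h_i$ witness the cost of $g_i$. Then $h_i(x)$ lies in $I$ and has sign $g_i(x)$. Take $H=Q(h_1,\dots,h_s)$ with $Q$ from Lemma~\ref{lem:main}. By submultiplicativity, $\|H\|_\cA$ is at most the weight of $Q$ times $2^{R\deg Q}$.
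\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $C$ be the formula, and take $H$ from Corollary~\ref{cor:norm}. Then
\[
2\eps\le\E[fC]\le\eps+|\E[fH]|\le\eps+2^{O(R\Delta)-K}.
\]
Hence $K\le L+O(R\Delta)\le c_1R(\sqrt{sL}+L)$ for an absolute constant $c_1$. If $c\le1/(2c_1)$, then $c_1RL\le K/2$. Therefore $c_1R\sqrt{sL}\ge K/2$.
\end{proof}

For the function $\FM$, whose discrepancy is well known (see \cite{FG13}), we record a slightly more general bound. We will use it again in Section~\ref{sec:prg}.

\begin{lemma}\label{lem:tr}
Let $U\subseteq\F_{2^m}$ be an $\F_2$-subspace of dimension $m'$, and let $\alpha\ne0$. Let $\Lambda=\Tr(\alpha x_1\cdots x_k)$, where $x_1,\dots,x_{k-1}\in\F_{2^m}$ and $x_k\in U$. Then $|\E[(-1)^\Lambda a]|\le(k2^{-m'})^{1/2^k}$ for every $a\in\cA_k$.
\end{lemma}

\begin{proof}
Averaging over $x_1$ first gives $\E[(-1)^\Lambda]=\Pr[x_2\cdots x_k=0]\le k2^{-m'}$. Now apply Lemma~\ref{lem:cube}.
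\end{proof}

We can now prove the main theorem. Recall that $m=n/k$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\emph{Item 1.} The expectation of $\GIP^k_n$ is $(1-2^{1-k})^m$. By Lemma~\ref{lem:cube}, its correlation with each member of $\cA_k$ is at most $e^{-2m/4^k}\le2^{-m/4^k}$. Apply Theorem~\ref{thm:gen} and Lemma~\ref{lem:cost} with $K=m/4^k$.

\emph{Item 3.} The hypothesis gives $m\ge2^k/c\ge2\log k$. By Lemma~\ref{lem:tr} with $m'=m$, we may take $K=m/2^{k+1}$.

\emph{Item 4.} Let $\cA=\{(-1)^P:\deg P\le d\}$, where $P$ ranges over $\F_2$-polynomials. This is a test family. For a leaf with probabilistic polynomial $P$, the function $\E_P[(-1)^P]$ shows that its cost is at most $1$.

By \cite[Theorem 1]{CHL26}, the XOR of $K$ majorities on disjoint blocks of odd length $\ell$ has correlation at most $(4d/\sqrt\ell)^K$ with each member of $\cA$. For $\ell=64d^2+1$ this is at most $2^{-K}$. Fixing the unused variables preserves the degree, so we may apply Theorem~\ref{thm:gen} with $K=\lfloor n/\ell\rfloor$.

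\emph{Item 2.} View the input as a $k\times m$ matrix. The value of $\GIP$ on at most $R-1$ columns has a protocol of cost $R$: player 1 announces the relevant bits of $x_2$, and player 2 announces the answer.

Let $r=\max\{1,\lfloor L\rfloor-1\}$, so that $r=\Theta(L)$ and $r\le m/R$. Divide the columns into $r$ nearly equal groups, and let $f_j$ be $\GIP$ on group $j$. Each $f_j$ is a parity of $O(m/(rR))$ functions in $\cG$. Since the parity of $q$ bits has de Morgan size $O(q^2)$, each $f_j$ has size $O(m^2/(rR)^2)$.

Let $C$ equal $1$ on the event $\mathcal E$ that $f_1=\dots=f_r=1$, and $-1$ elsewhere. It has size $O(m^2/(rR^2))$. If $r=1$, then $C$ computes $f=\GIP^k_n$ exactly.

Otherwise $2^{-r}\ge2\eps$. The $f_j$ are independent and have nonnegative expectations, so $\Pr[\mathcal E]\ge2^{-r}$. Since $f=1$ on $\mathcal E$,
\[
\E[fC]+\E[f]=2\Pr[\mathcal E]\ge4\eps .
\]
Thus either $C$ or the constant $1$ is $(1/2+\eps)$-close to $f$.
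\end{proof}

\section{Pseudorandom generators}\label{sec:prg}

\subsection{The general framework}

\begin{theorem}\label{thm:frame}
Let every function in $\cG$ have $\cA$-cost at most $R$, where $R\ge1$. There is an absolute constant $c_2$ such that any generator that $2^{-c_2R\Delta}$-fools $\cA$ also $\eps$-fools $\FORMULA[s]\circ\cG$.
\end{theorem}

\begin{proof}
Take $H$ from Corollary~\ref{cor:norm} with error $\eps/3$, and note that $\Delta(s,\eps/3)=O(\Delta)$. The error of the generator on $C$ is at most $2\eps/3+2^{-c_2R\Delta}\|H\|_\cA$. This is at most $\eps$ when $c_2$ is large enough.
\end{proof}

Items 1 and 2 of Theorem~\ref{thm:prg} now follow from Theorem~\ref{thm:base}, using Lemma~\ref{lem:cost} for Item 2.

\subsection{Formulas of halfspaces and symmetric functions}

The next lemma combines the decomposition of a halfspace into linear equations \cite{HP10} with fingerprinting modulo primes, as in \cite{GHR92}.

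\begin{lemma}\label{lem:ltf}
Every function in $\LTF\cup\SYM$ has cost $O(\log n)$ with respect to Fourier shapes. Given $\poly(n)$-bit integer weights for a halfspace, a description of rank $\poly(n)$ can be computed deterministically in time $2^{n/2}\poly(n)$.
\end{lemma}

\begin{proof}
Write a halfspace as $[\sum_{i=0}^na_ix_i\ge0]$, where $x_0=1$ and the $a_i$ are integers with $|a_i|<2^B$. We may assume $B\le\poly(n)$ \cite{MTT61}. Put
\[
S_j=\sum_{i=0}^n\lfloor a_i/2^j\rfloor x_i,\qquad b_j=S_j-2S_{j+1}\in\{0,\dots,n+1\}.
\]
Then $S_{j+1}\ge0$ implies $S_j\ge0$. Also $S_B\le0$. Hence
\[
[S_0\ge0]=[S_B=0]+\sum_{j=0}^{B-1}[S_{j+1}<0\le S_j].
\]
The $j$th event says that $(S_{j+1},b_j)$ is one of the $O(n^2)$ integer pairs $(v,b)$ with $v<0$, $0\le b\le n+1$ and $2v+b\ge0$. Equality with a given pair is the single equation $(n+2)(S_{j+1}-v)+b_j-b=0$.

So the halfspace is a sum of $M\le\poly(n)$ indicators $[\lambda(x)=0]$. Each $\lambda$ is an integer affine form with $|\lambda(x)|\le2^{B'}$, where $B'\le\poly(n)$. A symmetric function is also such a sum, with one equation for each accepted Hamming weight.

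Replace each $[\lambda(x)=0]$ by the average of $[\lambda(x)\equiv0\bmod p]$ over the first $6MB'$ primes $p$. A nonzero value of $\lambda$ has at most $B'$ prime factors, so the sum changes by at most $1/6$. In the $\pm1$ encoding we obtain a function $h$ with error at most $1/3$. Moreover,
\[
[\lambda(x)\equiv0\bmod p]=\frac1p\sum_{r=0}^{p-1}e^{2\pi ir\lambda(x)/p}
\]
is an average of Fourier shapes. Thus $h$ has norm at most $2M+1$.

Finally, split $\lambda$ into its parts on the two halves of the input. Summing over the residue of the first part writes $[\lambda\equiv0\bmod p]$ as a sum of $p\le\poly(n)$ rectangles. This gives the required description, with denominator $6MB'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prg}, Item 4]
By Lemma~\ref{lem:ltf} and Theorem~\ref{thm:frame}, it suffices to fool Fourier shapes to error $2^{-O(\Delta\log n)}$. Theorem~\ref{thm:base} does so with the stated seed length.

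For an arbitrary function of $m$ gates, apply Lemma~\ref{lem:rob} to its Fourier expansion, which has weight at most $2^m$. The result has degree $O(m+L)$ and weight $2^{O(m+L)}$. Use it in place of Lemma~\ref{lem:main}.
\end{proof}

\subsection{Formulas of low number-on-forehead communication leaf gates}

Here we append many hard bits computed from a single instance. This is the idea behind extractors for cylinder intersections \cite{KMS19,CGG20}.

\begin{proof}[Proof of Theorem~\ref{thm:prg}, Item 3]
Let $m=n/k$ and $t=\lfloor m/2^{k+2}\rfloor$. The hypothesis gives $m\ge2^k/c$. Hence $t=\Omega(m/2^k)$ and $\log k\le m/4$.

Identify $\bool^{m-t}$ with a subspace $U$ of $\F_{2^m}$, and fix $\F_2$-linearly independent $\alpha_1,\dots,\alpha_t\in\F_{2^m}$. The seed consists of $x=(x_1,\dots,x_{k-1})\in\F_{2^m}^{k-1}$ and $u\in U$, so it has $n-t$ bits. The generator outputs the blocks $x_1,\dots,x_{k-1}$ and the last block $(u,V)$, where
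\[
V_j=\Tr(\alpha_jx_1\cdots x_{k-1}u)\qquad(1\le j\le t).
\]
Let $a\in\cA_k$. Expanding $2^t[v=V]$ in characters gives
\[
\E_{x,u}a(x,u,V)-\E_{x,u,v}a(x,u,v)
=\sum_{0\ne\gamma\in\F_2^t}\E_v(-1)^{\gamma\cdot v}\,\E_{x,u}\big[(-1)^{\gamma\cdot V}a(x,u,v)\big].
\]
For $\gamma\ne0$ we have $\gamma\cdot V=\Tr(\alpha x_1\cdots x_{k-1}u)$ with $\alpha\ne0$. So Lemma~\ref{lem:tr} applies for each fixed $v$. Since $t\le m/16$, the total is at most
\[
2^t\big(k2^{t-m}\big)^{1/2^k}\le2^{(1/4-11/16)m/2^k}\le2^{-m/2^{k+2}}
\]
in absolute value. As $R\Delta\le cm/2^k$, Theorem~\ref{thm:frame} and Lemma~\ref{lem:cost} finish the proof.
\end{proof}

\section{Satisfiability algorithms}\label{sec:sat}

\subsection{Explicit approximating polynomials for formulas}

\begin{lemma}\label{lem:explicit}
For $s\ge2$, a polynomial $Q$ with the approximation property of Lemma~\ref{lem:main} and degree at most $D=O(\Delta\log^2s)$ can be computed in time $(s+1)^{O(D)}$. Its coefficients are dyadic rationals with $\poly(D)$ bits.
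\end{lemma}

\begin{proof}
Follow the proof of Lemma~\ref{lem:main}, replacing Theorem~\ref{thm:wang} by the algorithm of \cite[Section 5.2]{KKL20}. For a formula of size $w\le s$, that algorithm outputs a multilinear $1/12$-approximation of degree $d=O(\sqrt w\log s)$ in time $(s+1)^{O(d)}$.

Over $\{-1,1\}$, the coefficients are Fourier coefficients of a function bounded by $2$. After rounding them to $O(d\log s)$ bits, the error is at most $1/6$ and the weight is $(s+1)^{O(d)}$. Lemma~\ref{lem:rob} therefore gives polynomials $Q_j$ of degree $O(\sqrt w\log^2s)$.

The construction in Lemma~\ref{lem:rob} is explicit and uses dyadic coefficients. The Fourier expansion of $T$ takes time $2^{O(L)}\poly(s)$. Every polynomial that we expand has $O(s)$ variables and degree at most $D$, which gives the time bound.
\end{proof}

\subsection{The \#SAT algorithm}

As in \cite{KKL20}, we follow Williams \cite{Wil14} and evaluate a sum of restrictions by rectangular matrix multiplication. The product of an $N\times N^{0.172}$ matrix and an $N^{0.172}\times N$ matrix can be computed with $O(N^2\log^2N)$ field operations \cite{Cop82}.

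\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Let $C=F(g_1,\dots,g_s)$, and let $h_i$ be the approximation given by the description of $g_i$. Compute $Q$ by Lemma~\ref{lem:explicit} with $\eps=2^{-t-2}$. By hypothesis, $RD=O(cn)$.

Split the two halves of the input as $x=x'x''$ and $y=y'y''$, where $|x''|=|y''|=t/2$. Define
\[
M_{x',y'}=\sum_{x'',y''}Q\big(h_1(x,y),\dots,h_s(x,y)\big).
\]
This is within $1/4$ of the integer $\sum_{x'',y''}C(x,y)$. Rounding and adding the entries of $M$ therefore yields $\sum_{x,y}C(x,y)$, which determines the number of satisfying assignments.

The polynomial $Q$ has at most $(s+1)^D\le2^{RD}$ monomials. After substitution, each monomial is a sum of at most $2^{RD}$ products of a function of $x$ and a function of $y$. Thus $M$ is the product of two matrices with outer dimension $N=2^{(n-t)/2}$ and inner dimension at most $2^{t+2RD}$. For small $c$, the inner dimension is at most $2^{n/20}\le N^{0.172}$, and both matrices can be written down in time $2^{0.6n}\poly(n)$.

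After clearing denominators, the entries are $\poly(n)$-bit integers. We multiply the matrices modulo $\poly(n)$ primes of $O(\log n)$ bits and apply the Chinese remainder theorem. The total time is $N^2\poly(n)$. The statement about halfspaces is Lemma~\ref{lem:ltf}.
\end{proof}

\section{Formulas over the full binary basis}\label{sec:b2}

In this section, bits are elements of $\F_2$ and all polynomials are over $\F_2$.

\subsection{Probabilistic polynomials}

We begin with a saving that is smaller than any power of the size but larger than its logarithm.

\begin{lemma}\label{lem:weak}
For all sufficiently large $t$, every $B_2$-formula of size at most $t$ has a probabilistic polynomial of error $1/6$ and degree $2t^{1-\eta}$, where $\eta=\Theta(1/\log\log t)$.
\end{lemma}

\begin{proof}
Let $q=\lceil64\ln t\rceil$. Define $\eta$ by $(10q)^\eta=8/7$, and put $d(u)=2u^{1-\eta}$.

Let $\Sigma$ be the set of the four maps $\bool\to\bool$. Every piece takes values in $\Sigma$, if we view the value of a formula as a constant map. For each piece $P$ of size $u$, we recursively construct four random polynomials of degree at most $d(u)$. They are meant to compute the indicators $[P=\sigma]$ for $\sigma\in\Sigma$.

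If $u<q$, use the exact polynomials. Their degree is at most $u\le q^\eta u^{1-\eta}\le d(u)$.

If $u\ge q$, apply Lemma~\ref{lem:dec} with $w=u/q$. We get $m\le10q$ pieces, with sizes $u_i\le u/q$ and values $a_i\in\Sigma$. Put $d_i=d(u_i)$ and $B=\frac87d(u)=(10q)^\eta d(u)$. By concavity and the bound on $u_i$,
\begin{equation}\label{eq:weights}
\sum_id_i\le m^\eta d(u)\le B,\qquad\max_id_i\le q^{\eta-1}d(u)\le B/q .
\end{equation}

Choose $r_1,\dots,r_m\in\Sigma$ uniformly and independently. The constant $1$ and the three indicators $[a_i=\tau]$ with $\tau\ne r_i$ form a basis for the functions of $a_i$. Hence each $[P=\sigma]$, as a function on $\Sigma^m$, is a linear combination of products
\[
\prod_{i\in J}[a_i=\tau_i],\qquad J\subseteq\{1,\dots,m\},\quad\tau_i\ne r_i .
\]
Delete every product with $\sum_{i\in J}d_i>d(u)$. In the remaining products, substitute the polynomials constructed for the smaller pieces. The resulting degree is at most $d(u)$.

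Now fix an input. This fixes the true values $a_i$. Let $X=\sum_id_i\,[a_i\ne r_i]$. A product can be nonzero only if $a_i\ne r_i$ for all $i\in J$. So if $X\le d(u)=7B/8$, then every deleted product vanishes. We have $\E X\le3B/4$, and $\sum_id_i^2\le B^2/q$ by (\ref{eq:weights}). Hoeffding's inequality gives
\[
\Pr[X>7B/8]\le\exp\!\left(-\frac{2(B/8)^2}{B^2/q}\right)=e^{-q/32}\le t^{-2}.
\]

Each recursive step divides a set of leaves into at least two nonempty parts, so there are fewer than $t$ steps. With probability at least $1-1/t$, none of these bad events occurs. In that case all the polynomials are correct on this input, by induction from the smallest pieces upward.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b2}, Item 1]
Let $D(s)$ be the least degree that suffices, at error $1/3$, for all $B_2$-formulas of size at most $s$. Let $t$ be a large constant.

Take a formula of size $u$ with $t\le u\le s$, and apply Lemma~\ref{lem:dec} with $w=u/t$. It becomes a formula $T$ of size at most $30t$, applied to at most $20t$ formulas of size at most $s/t$. Use Lemma~\ref{lem:weak} for $T$. For each inner formula, reduce the error to $1/(120t)$, which multiplies its degree by $O(\log t)$. The composition has error at most $1/3$.

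Its degree is at most $O(t^{1-\Omega(1/\log\log t)}\log t)\cdot D(\lfloor s/t\rfloor)$. Fix $t$ so large that the first factor is at most $t/2$. Formulas of size less than $t$ have exact degree less than $t$. Therefore
\[
D(s)\le\max\{t,\ (t/2)\,D(\lfloor s/t\rfloor)\},
\]
and induction gives $D(s)\le t\,s^{1-1/\log t}$. Take $\delta=1/\log t$.
\end{proof}

\subsection{The lower bound}

We use the rigid matrices of Bhangale, Harsha, Paradise, and Tal, which build on the work of Alman and Chen \cite{AC19}.

\begin{theorem}[\cite{BHPT20}]\label{thm:rigid}
There are constants $\beta,\gamma>0$ and an $\mathsf{FNP}$ machine with the following property for infinitely many $N$. On input $1^N$ the machine accepts, and every accepting path outputs an $N\times N$ matrix over $\F_2$ whose Hamming distance from each matrix of rank at most $2^{\gamma\log N/\log\log N}$ exceeds $\beta N^2$.
\end{theorem}

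\begin{proof}[Proof of Theorem~\ref{thm:b2}, Item 2]
Let $M_N$ be the output on the lexicographically first accepting path, or the zero matrix if there is no such path. It can be computed in time $\poly(N)$ with an $\mathsf{NP}$ oracle.

Define $h$ on $n=4b$ bits as follows. The first half encodes two $b$-bit integers $(N,i)$, and the second half encodes $(N',j)$. The value is $M_N(i,j)$ if $0\le i,j<N$, and $0$ otherwise. On other input lengths $h$ is $0$. Then $h\in\mathsf{E}^{\mathsf{NP}}$.

Take $N$ as in Theorem~\ref{thm:rigid} and $b=\lceil\log(N+1)\rceil$. Suppose that $h$ has a formula of size $s$ as in the statement. We may assume $2\le s\le n^2$. Restricting the inputs gives such a formula for $M_N$.

Reduce the error of each leaf protocol to $\beta/(2s)$. It then has cost $O(R\log s)$, so for fixed coins its output matrix has $\F_2$-rank $2^{O(R\log s)}$. By Item 1, the top formula has a probabilistic polynomial of error $\beta/2$ and degree $d=O(s^{1-\delta})$.

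Substitute the protocols into this polynomial. Each entry of $M_N$ is computed correctly with probability at least $1-\beta$. So some choice of the randomness errs on at most $\beta N^2$ entries. The polynomial has at most $(s+1)^d$ monomials, and rank is submultiplicative under entrywise products. Hence the resulting matrix has rank $2^{O(dR\log s)}$.

Theorem~\ref{thm:rigid} now gives $s^{1-\delta}R\log s=\Omega(n/\log n)$. The claim follows because $\log s\le2\log n$ and $1/(1-\delta)\ge1+\delta$.
\end{proof}

\begin{thebibliography}{HHTT21}
\small
\bibitem[AC19]{AC19} J. Alman and L. Chen. Efficient construction of rigid matrices using an NP oracle. FOCS, 2019.
\bibitem[AGHP92]{AGHP92} N. Alon, O. Goldreich, J. H{\aa}stad, and R. Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Struct. Algorithms}, 1992.
\bibitem[AW17]{AW17} J. Alman and R. Williams. Probabilistic rank and matrix rigidity. STOC, 2017.
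\bibitem[BCWZ99]{BCWZ99} H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS, 1999.
\bibitem[BHPT20]{BHPT20} A. Bhangale, P. Harsha, O. Paradise, and A. Tal. Rigid matrices from rectangular PCPs. FOCS, 2020. arXiv:2005.03123.
\bibitem[BNS92]{BNS92} L. Babai, N. Nisan, and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{JCSS}, 1992.
\bibitem[CGG+20]{CGG20} E. Chattopadhyay, J. Goodman, V. Goyal, A. Kumar, X. Li, R. Meka, and D. Zuckerman. Extractors and secret sharing against bounded collusion protocols. FOCS, 2020.
\bibitem[CHL+26]{CHL26} E. Chattopadhyay, P. Hatami, C. H. Lee, S. Lovett, A. Tal, and E. Viola. Exponential correlation bounds for polynomials. arXiv:2609.28839, 2026.
\bibitem[Cop82]{Cop82} D. Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 1982.
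\bibitem[CT93]{CT93} F. Chung and P. Tetali. Communication complexity and quasi randomness. \emph{SIAM J. Discrete Math.}, 1993.
\bibitem[FG13]{FG13} J. Ford and A. G\'al. Hadamard tensors and lower bounds on multiparty communication complexity. \emph{Comput. Complexity}, 2013.
\bibitem[GHR92]{GHR92} M. Goldmann, J. H{\aa}stad, and A. Razborov. Majority gates vs.\ general weighted threshold gates. \emph{Comput. Complexity}, 1992.
\bibitem[GKM18]{GKM18} P. Gopalan, D. Kane, and R. Meka. Pseudorandomness via the discrete Fourier transform. \emph{SIAM J. Comput.}, 2018. arXiv:1506.04350.
\bibitem[GOWZ10]{GOWZ10} P. Gopalan, R. O'Donnell, Y. Wu, and D. Zuckerman. Fooling functions of halfspaces under product distributions. CCC, 2010.
\bibitem[H{\aa}s98]{Has98} J. H{\aa}stad. The shrinkage exponent of de Morgan formulas is 2. \emph{SIAM J. Comput.}, 1998.
\bibitem[HHTT21]{HHTT21} P. Hatami, W. Hoza, A. Tal, and R. Tell. Fooling constant-depth threshold circuits. FOCS, 2021. ECCC TR21-002.
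\bibitem[HP10]{HP10} K. A. Hansen and V. Podolskii. Exact threshold circuits. CCC, 2010.
\bibitem[IMZ12]{IMZ12} R. Impagliazzo, R. Meka, and D. Zuckerman. Pseudorandomness from shrinkage. FOCS, 2012.
\bibitem[INW94]{INW94} R. Impagliazzo, N. Nisan, and A. Wigderson. Pseudorandomness for network algorithms. STOC, 1994.
\bibitem[KKL+20]{KKL20} V. Kabanets, S. Koroth, Z. Lu, D. Myrisiotis, and I. C. Oliveira. Algorithms and lower bounds for de Morgan formulas of low-communication leaf gates. CCC, 2020. arXiv:2002.08533.
\bibitem[KMS19]{KMS19} A. Kumar, R. Meka, and A. Sahai. Leakage-resilient secret sharing against colluding parties. FOCS, 2019.
\bibitem[MTT61]{MTT61} S. Muroga, I. Toda, and S. Takasu. Theory of majority decision elements. \emph{J. Franklin Inst.}, 1961.
\bibitem[New91]{New91} I. Newman. Private vs.\ common random bits in communication complexity. \emph{Inform. Process. Lett.}, 1991.
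\bibitem[OST19]{OST19} R. O'Donnell, R. Servedio, and L.-Y. Tan. Fooling polytopes. STOC, 2019.
\bibitem[Rei11]{Rei11} B. Reichardt. Reflections for quantum query algorithms. SODA, 2011.
\bibitem[She13]{She13} A. Sherstov. Making polynomials robust to noise. \emph{Theory of Computing}, 2013.
\bibitem[Smo87]{Smo87} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. STOC, 1987.
\bibitem[Tal14]{Tal14} A. Tal. Shrinkage of de Morgan formulae by spectral techniques. FOCS, 2014.
\bibitem[Tal17]{Tal17} A. Tal. Formula lower bounds via the quantum method. STOC, 2017.
\bibitem[Wan26]{Wan26} Y. Wang. Approximating polynomials for De Morgan formulas with optimal coefficient $\ell_1$-norm bounds. ECCC TR26-127, 2026.
\bibitem[Wil14]{Wil14} R. Williams. Nonuniform ACC circuit lower bounds. \emph{J. ACM}, 2014.
\end{thebibliography}

\appendix
\section{Proofs of useful lemmas}\label{app}

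\subsection{Decomposing a formula}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Call a node \emph{heavy} if it has more than $w$ ordinary leaves below it, or if it is the hole or an ancestor of the hole. Call the other nodes \emph{light}. If the root is light, take $P$ as the only piece.

Otherwise the heavy nodes form a subtree that contains the root. Let $\ell$ be the number of heavy nodes with no heavy child. Apart from the hole, these are gates above disjoint sets of more than $w$ leaves. So $\ell\le u/w+1\le2u/w$. Take the two children of each such gate as pieces.

Exactly $\ell-1$ nodes have two heavy children. Each remaining heavy node has one heavy and one light child, and these nodes form at most $2\ell-1$ maximal paths. Cut each path greedily into segments, extending a segment as long as its light subtrees have at most $w$ leaves in total. A segment together with its light subtrees is a context, and we take it as a piece.

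Two consecutive segments carry more than $w$ leaves. So a path carrying $u'$ leaves has at most $2u'/w+1$ segments. The total number of pieces is at most $2\ell+2u/w+2\ell\le10u/w$. Each ordinary leaf lies in exactly one piece. We recover $P$ by plugging the pieces into one another and into the remaining gates. This proves Item 1.

For Item 2, a context $K$ applied to a bit $y$ equals
\[
K(0)\oplus\big((K(0)\oplus K(1))\wedge y\big).
\]
Both $K(0)$ and $K(1)$ simplify to constants or to formulas of size at most $w$. So each piece contributes at most two of the $F_j$ and at most three leaves to $T$.
\end{proof}

\subsection{Robust polynomials of small weight}

\begin{proof}[Proof of Lemma~\ref{lem:rob}]
It suffices to approximate each monomial of $p$ to error $\eta/W$. Consider a monomial in the variables $y_1,\dots,y_r$, where $r\le d$.

For $y_i\in I$, the number $u_i=1-y_i^2$ satisfies $|u_i|\le7/9$, and $\sgn y_i=y_i(1-u_i)^{-1/2}$. Thus
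\[
\prod_{i=1}^r\sgn y_i=y_1\cdots y_r\sum_{j\ge0}A_j(u),
\]
where $A_j(u)$ is the coefficient of $z^j$ in $\prod_i(1-zu_i)^{-1/2}$.

The polynomial $A_j$ is homogeneous of degree $j$ and has nonnegative dyadic coefficients. Their sum is the coefficient of $z^j$ in $(1-z)^{-r/2}$. Evaluating that series at $z=8/9$ shows that the sum is at most $3^r(9/8)^j$. Hence $|A_j(u)|\le3^r(7/8)^j$.

Keep only the terms with $j<J$. The error is at most
\[
(4/3)^r\,3^r\sum_{j\ge J}(7/8)^j=8\cdot4^r(7/8)^J,
\]
which is at most $\eta/W$ for some $J=O(D)$. As a polynomial in $y$, the truncation has degree at most $r+2J$. Each $u_i$ has weight $2$, so the truncation has weight at most $\sum_{j<J}3^r(9/4)^j=2^{O(D)}$. Summing over the monomials of $p$ multiplies this by at most $W\le2^D$.
\end{proof}

\end{document}
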